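\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{definition}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{THM}{Theorem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\op}{op}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}

\begin{document}

\begin{center}\Large\bfseries
A Short Proof of the Easton-like Theorem for\\
Zermelo-Fraenkel Set Theory with Dependent Choice
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{3mm}

\begin{center}\bfseries Abstract\end{center}
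\begin{quote}\small
Fernengel and Koepke proved that in $ZF+DC+AX_4$, the surjective size
$\theta(\kappa)$ of $\pow(\kappa)$ can be prescribed on any set of uncountable
cardinals, subject only to the necessary restrictions. We obtain their theorem
in full from a symmetric submodel of an ordinary Easton product. The generic
extension itself preserves cardinals, successor and limit cardinals are handled
alike, and all upper bounds follow from one exchange of initial segments of
generic sets.
\end{quote}

\paragraph{Introduction.}
By Easton's Theorem \cite{Easton}, the \textbf{Continuum Function}
$\kappa\mapsto 2^\kappa$ is constrained on the regular cardinals only by
monotonicity and K\"onig's inequality. The theorems of Silver \cite{Silver} and
Shelah \cite{CA} rule out a similar statement for singular cardinals in $ZFC$.
When the Axiom of Choice is dropped, a natural replacement for $2^\kappa$ is the
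\textbf{$\boldsymbol\theta$-function}
\[
\theta(\kappa):=\sup\{\alpha\mid \pow(\kappa)\text{ can be mapped onto the
ordinal }\alpha\}.
\]
Equivalently, $\theta(\kappa)$ is the least nonzero ordinal which is not a
surjective image of $\pow(\kappa)$.

Gitik and Koepke \cite{GK} showed without large cardinals that
$\theta(\aleph_\omega)$ can be arbitrarily large while $GCH$ holds below
$\aleph_\omega$; the automorphisms behind their model were analyzed by Kanovei
\cite{Kanovei}. Fernengel and Koepke then proved an analogue of Easton's Theorem
for $\theta$ at all infinite cardinals in $ZF$ (\cite{FK1}, see also
\cite{Thesis}). Shelah \cite{AX4} asked about bounds at singular cardinals in the
stronger theory $ZF+DC+AX_4$. Here $DC$ is the \textbf{Axiom of Dependent
Choice}, and $\boldsymbol{AX_4}$ says that $[\lambda]^{\aleph_0}$ is
well-orderable for all cardinals $\lambda$. The main theorem of \cite{FK2} shows
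that there are no such bounds.

\begin{THM}[Fernengel--Koepke]
Let $V\vDash ZFC+GCH$ be a ground model. In $V$, let
$(\kappa_\eta\mid\eta<\gamma)$ be a strictly increasing sequence of uncountable
cardinals, and $(\alpha_\eta\mid\eta<\gamma)$ a nondecreasing sequence of
cardinals, where $\gamma$ is an ordinal. Suppose that for each $\eta<\gamma$,
\begin{itemize}
\item $\alpha_\eta\geq\kappa_\eta^{++}$,
\item $\cf\alpha_\eta>\omega$,
\item $\alpha_\eta$ is not the successor of a cardinal of cofinality $\omega$.
\end{itemize}
Then $V$ has an extension $N\vDash ZF+DC+AX_4$ with the same cardinals and
cofinalities, in which $\theta(\kappa_\eta)=\alpha_\eta$ for every $\eta<\gamma$.
\end{THM}

(In \cite{FK2}, the sequence of the $\kappa_\eta$ is also taken to be closed. We
will not need this.)

The purpose of this paper is a simpler proof. In \cite{FK2}, successor and limit
cardinals have separate forcings. At limit cardinals, the generic sets are tied to
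an auxiliary generic object by the \emph{linking ordinals} of \cite{GK}. The
automorphisms are defined only on dense subsets, and the forcing in general
collapses cardinals. To bound $\theta(\kappa_\eta)$ from above, part of a
supposed surjection must therefore be captured in a specially built intermediate
extension, whose cardinals are then examined case by case.

We keep several ideas from these papers. Mapping a whole ``cloud'' of
modifications of a generic set to its index, and approximating the sets of
ordinals in $N$ by small generic extensions, go back to \cite{GK}. Our subgroups
$\Fix(S)$ and $H_\beta$ are modelled on those in \cite[Chapter 4.3]{FK2}. Moving
generic sets into a reserve of $\kappa^+$ spare coordinates is the device applied
to the successor coordinates in \cite[Chapter 6.2 E)]{FK2}.

The new observation is that, if one moves only \emph{initial segments}, this last
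device works for all coordinates and makes the linking superfluous. A subset of
$\kappa$ in $N$ depends only on the first $\kappa$ bits of countably many generic
sets, and these bits can be moved into the reserve without disturbing any cloud
attached to a cardinal above $\kappa$. So we can force with Easton's product.
Since it preserves cardinals, the upper bound becomes a count in the full generic
extension. No lemma of the papers above is assumed.

Chapter \ref{basics} lists the textbook facts we use, and Chapter \ref{thm}
restates the hypotheses. The forcing is defined in Chapter \ref{forcing}, its
symmetries in Chapter \ref{names}, and the model $N$ in Chapter \ref{model}.
In Chapter \ref{values} we compute $\theta^N$; as in \cite{FK2}, it takes the
least possible value at every uncountable cardinal outside the given sequence.
Chapter \ref{remarks} contains some remarks.

\section{Basics.}\label{basics}

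A forcing is \emph{$\leq\rho$-closed} if descending sequences of length at most
$\rho$ have lower bounds. For a regular cardinal $\rho$, we use two standard
facts.

\begin{itemize}
\item \textbf{Chain condition} (\cite[Lemma VII.6.10]{Kunen}). If
$2^{<\rho}=\rho$, then among any $\rho^+$ functions of size $<\rho$ with values
in $2$, there are two which agree on their common domain.
\item \textbf{Easton's Lemma} (\cite[Lemma 15.19]{Jech}). If $\QQ$ has the
$\rho^+$-chain condition, $\RR$ is $\leq\rho$-closed, and $G_0\times G_1$ is
$V$-generic on $\QQ\times\RR$, then every function $\rho\to V$ in
$V[G_0\times G_1]$ belongs to $V[G_0]$.
\end{itemize}

We also use the usual construction of symmetric extensions
(\cite[Lemmas 14.37 and 15.51]{Jech}). An automorphism $\pi$ of a forcing $\PP$
acts on names by $\pi\dot x:=\{(\pi\dot y,\pi p)\mid(\dot y,p)\in\dot x\}$. It
fixes the check names, and the \textbf{Symmetry Lemma} says that
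$p\Vdash\varphi(\dot x_1,\dots,\dot x_n)$ if and only if
$\pi p\Vdash\varphi(\pi\dot x_1,\dots,\pi\dot x_n)$.

Let $A$ be a group of automorphisms of $\PP$, and $\FF$ a filter of subgroups of
$A$ which is \emph{normal}, i.e.\ closed under conjugation. A name $\dot x$ is
\emph{hereditarily symmetric}, $\dot x\in HS$, if
$\{\pi\in A\mid\pi\dot x=\dot x\}\in\FF$ and $\dom\dot x\subseteq HS$. The class
$HS$ is closed under the action of $A$. If $G$ is $V$-generic on $\PP$, then
$N:=\{\dot x^G\mid\dot x\in HS\}$ is a transitive model of $ZF$ with
$V\subseteq N\subseteq V[G]$.

We write $\op(\dot x,\dot y)$ for the canonical name of an ordered pair. The
symbol $\Vdash$ always denotes the ordinary forcing relation, and ``countable''
includes ``finite''.

\section{The Theorem}\label{thm}

Fix $V$ and the two sequences as in the theorem; we may assume $\gamma>0$.
Cardinal arithmetic is computed in $V$ unless we say otherwise. We will use the
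hypotheses in the following form.

\begin{definition}\label{suitable}
Let $\kappa$ be an uncountable cardinal. A cardinal $\alpha$ is
\emph{suitable for $\kappa$} if
\begin{itemize}
\item[\upshape(a)] $\alpha\geq\kappa^{++}$,
\item[\upshape(b)] $\alpha\geq\alpha_\eta$ whenever $\kappa_\eta\leq\kappa$,
\item[\upshape(c)] $\cf\alpha>\omega$,
\item[\upshape(d)] $\mu^{\aleph_0}<\alpha$ for all infinite cardinals
$\mu<\alpha$.
\end{itemize}
\end{definition}

Each $\alpha_\eta$ is suitable for $\kappa_\eta$. Only (d) needs an argument. If
$\mu^+<\alpha_\eta$, then $\mu^{\aleph_0}\leq\mu^+<\alpha_\eta$ by $GCH$. If
$\mu^+=\alpha_\eta$, then $\cf\mu>\omega$, and $GCH$ gives $\mu^{\aleph_0}=\mu$.

It therefore suffices to build a cardinal- and cofinality-preserving extension
$N\vDash ZF+DC+AX_4$ such that $\theta^N(\kappa_\eta)\geq\alpha_\eta$ for all
$\eta$, and $\theta^N(\kappa)\leq\alpha$ whenever $\alpha$ is suitable for
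$\kappa$.

\section{The Forcing}\label{forcing}

Let $\Lambda:=\sup_{\eta<\gamma}\alpha_\eta$ and
$\delta:=\sup_{\eta<\gamma}\kappa_\eta$. We add a $0$-$1$-matrix indexed by
$\Lambda\times\delta$. The point $(i,\xi)$ lies in \emph{row} $i$ and
\emph{column} $\xi$.

\begin{definition}
The forcing $\PP$ consists of all partial functions $p$ from
$\Lambda\times\delta$ to $2$ such that
\[
|\dom p\cap(\Lambda\times\rho)|<\rho\quad
\text{for every regular uncountable cardinal }\rho.
\]
It is ordered by reverse inclusion.
\end{definition}

This is an Easton product of Cohen forcings. Two conditions which agree on their
common domain have their union as a common extension. The union of a countable
descending sequence is a condition, so $\PP$ adds no new functions $\omega\to V$.

Let $G$ be $V$-generic on $\PP$. For a set $T\subseteq\Lambda$ in $V$ and a
cardinal $\kappa$, put
\[
\PP_{T,\kappa}:=\{p\in\PP\mid\dom p\subseteq T\times\kappa\},\qquad
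G_{T,\kappa}:=G\cap\PP_{T,\kappa},
\]
and abbreviate $\PP_T:=\PP_{T,\delta}$, $G_T:=G_{T,\delta}$. Every partition of
$\Lambda\times\delta$ into two pieces factors $\PP$ as a product. Hence
$G_{T,\kappa}$ is $V$-generic on $\PP_{T,\kappa}$. A $\PP_{T,\kappa}$-name is also
a $\PP$-name, and has the same value under $G_{T,\kappa}$ and $G$.

The next two lemmas are the usual computations for Easton products.

\begin{lem}\label{factor}
For $T\subseteq\Lambda$ in $V$ and regular uncountable $\rho$, every function
$\rho\to V$ in $V[G_T]$ belongs to $V[G_{T,\rho}]$. The forcing $\PP$ preserves
cofinalities and cardinals.
\end{lem}

\begin{proof}
We have $\PP_T\cong\PP_{T,\rho}\times\RR$, where $\RR$ consists of the
$p\in\PP_T$ with no entries in columns below $\rho$. The conditions in
$\PP_{T,\rho}$ have size $<\rho$, so this factor has the $\rho^+$-chain condition
by $GCH$. The factor $\RR$ is $\leq\rho$-closed, because for regular
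$\rho'>\rho$, a union of $\rho$ sets of size $<\rho'$ has size $<\rho'$. Easton's
Lemma gives the first assertion.

Suppose that a regular cardinal $\lambda$ of $V$ has cofinality $\rho<\lambda$ in
$V[G]$. Then $\rho$ is regular in $V$, and uncountable since no
$\omega$-sequences are added. So a cofinal map $\rho\to\lambda$ exists in
$V[G_{\Lambda,\rho}]$, contradicting the $\rho^+$-chain condition. Thus
cofinalities, and with them cardinals, are preserved.
\end{proof}

\begin{lem}\label{small}
Let $T\subseteq\Lambda$ be countable and $\kappa$ an uncountable cardinal. Then
$\pow(\kappa)\cap V[G_T]$ is included in $V[G_{T,\kappa}]$, and has size at most
$\kappa^+$ in $V[G]$.
\end{lem}

\begin{proof}
For regular uncountable $\rho$ we have $|\PP_{T,\rho}|\leq\rho^{<\rho}=\rho$. We
first note:
\begin{itemize}
\item[$(\ast)$] If $\rho\leq\kappa$ is regular uncountable and $E\in V$ has size
at most $\kappa$, then the functions $\rho\to E$ of $V[G_T]$ all lie in
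$V[G_{T,\rho}]$, and there are at most $\kappa^+$ of them.
\end{itemize}
Indeed, by Lemma \ref{factor} such a function has a $\PP_{T,\rho}$-name $\dot c$.
It is determined by $G$ together with the set
$\{(p,\nu,x)\in\PP_{T,\rho}\times\rho\times E\mid
p\Vdash\dot c(\check\nu)=\check x\}$, and $V$ has at most $2^\kappa=\kappa^+$ such
sets.

If $\kappa$ is regular, apply $(\ast)$ with $\rho=\kappa$ and $E=2$.

If $\kappa$ is singular, let $\rho:=(\cf\kappa)^+<\kappa$. Let $E$ be the set of
all names $\dot Y\subseteq\{\check\xi\mid\xi<\mu\}\times\PP_{T,\mu}$, where $\mu$
ranges over the regular uncountable cardinals below $\kappa$. Then
$|E|\leq\kappa$ by $GCH$. By Lemma \ref{factor}, every bounded subset of $\kappa$
in $V[G_T]$ has a name in $E$. In $V[G_T]$, any $X\subseteq\kappa$ is a union of
$\rho$ bounded sets, so
\[
X=\bigcup_{\nu<\rho}c(\nu)^{G_{T,\kappa}}
\]
for some $c:\rho\to E$ in $V[G_T]$. Both assertions now follow from $(\ast)$.
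\end{proof}

\section{Symmetric names.}\label{names}

In this chapter we work in $V$.

\subsection{Constructing $\boldsymbol A$.}

Our automorphisms flip arbitrary bits, and rearrange countably many rows,
separately in each column.

\begin{definition}
Let $e:\Lambda\times\delta\to2$ be any function. Let $s$ be a permutation of
$\Lambda\times\delta$ which maps each column onto itself, and is the identity
outside $S\times\delta$ for some countable $S\subseteq\Lambda$. Define
$\pi:\PP\to\PP$ by
\[
\dom\pi p:=s[\dom p],\qquad(\pi p)(s(a)):=p(a)+e(a)\pmod 2,
\]
and write $s_\pi:=s$, $e_\pi:=e$. Let $A$ be the set of all these maps $\pi$.
\end{definition}

Since $s$ preserves columns, $\pi$ is an automorphism of $\PP$. Its action on
one-point conditions determines $s$ and $e$. The set $A$ is a group: $\pi\tau$ is
given by $s_\pi s_\tau$ and $e_\tau+e_\pi\circ s_\tau$, and $\pi^{-1}$ by
$s_\pi^{-1}$ and $e_\pi\circ s_\pi^{-1}$.

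\subsection{Constructing $\boldsymbol{\FF}$.}

For $\beta<\Lambda$, let
\[
k(\beta):=\min\{\kappa_\eta\mid\beta<\alpha_\eta\}.
\]
This is the first of the given cardinals whose power set has to be mapped onto
$\beta$.

\begin{definition}
For $\beta<\Lambda$ and countable $S\subseteq\Lambda$, we define subgroups of $A$
by
\begin{align*}
H_\beta&:=\{\pi\in A\mid\text{for some }\xi<k(\beta),\ s_\pi
\text{ is the identity on }\beta\times[\xi,k(\beta))\},\\
\Fix(S)&:=\{\pi\in A\mid\pi p=p\text{ for all }p\in\PP_S\},\\
K_S&:=\Fix(S)\cap\bigcap_{\beta\in S}H_\beta.
\end{align*}
Let $\FF$ consist of the subgroups of $A$ which include some $K_S$. We call $S$ a
\emph{support} of a name $\dot x$ if $\pi\dot x=\dot x$ for all $\pi\in K_S$.
\end{definition}

Thus $\pi\in\Fix(S)$ means that on $S\times\delta$, the permutation $s_\pi$ is the
identity and $e_\pi$ vanishes. Membership of $\pi$ in $H_\beta$ depends on $s_\pi$
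alone.

\begin{lem}
$\FF$ is a normal filter.
\end{lem}

\begin{proof}
It is a filter since $K_S\cap K_T=K_{S\cup T}$. Let $H\in\FF$ and $\pi\in A$.
Choose a countable $S$ so large that $K_S\subseteq H$ and $s_\pi$ is the identity
outside $S\times\delta$. Let $\tau\in K_S$. As $\pi$ maps $\PP_S$ onto itself, we
have $\pi^{-1}\tau\pi\in\Fix(S)$. The permutations $s_\pi$ and $s_\tau$ move
disjoint sets of points, so they commute, and $s_{\pi^{-1}\tau\pi}=s_\tau$. Hence
$\pi^{-1}\tau\pi\in K_S\subseteq H$. This shows $K_S\subseteq\pi H\pi^{-1}$.
\end{proof}

\section{The symmetric submodel.}\label{model}

Let $N:=\{\dot x^G\mid\dot x\in HS\}$ be the symmetric extension given by $A$ and
$\FF$.

\begin{prop}\label{axioms}
$N\vDash ZF+DC+AX_4$, and $N$ has the same cardinals and cofinalities as $V$.
\end{prop}

\begin{proof}
$N$ is a model of $ZF$ between $V$ and $V[G]$, so cardinals and cofinalities are
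preserved by Lemma \ref{factor}. Since $\PP$ adds no functions $\omega\to V$, the
set $[\lambda]^{\aleph_0}$ is the same in $N$ as in $V$, where it has a
well-ordering. This gives $AX_4$.

The argument for $DC$ is folklore (see \cite[Lemma 3.1]{Karagila}). Let
$\dot x\in HS$, and let $(x_n\mid n<\omega)\in V[G]$ be a sequence of elements of
$\dot x^G$. In $V[G]$, choose names $\dot x_n\in\dom\dot x$ with
$\dot x_n^G=x_n$. The sequence of these names lies in $V$, and there we choose a
support $S_n$ of each $\dot x_n$. Then $\bigcup_nS_n$ supports
$\{(\op(\check n,\dot x_n),\emptyset)\mid n<\omega\}$, so
$(x_n\mid n<\omega)\in N$. Therefore $N$ inherits $DC$ from $V[G]$.
\end{proof}

In our setting, the Approximation Lemma is the standard homogeneity argument for
Cohen forcing.

\begin{lem}[Approximation Lemma]\label{approx}
Every set of ordinals $X\in N$ belongs to $V[G_T]$ for some countable
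$T\subseteq\Lambda$.
\end{lem}

\begin{proof}
Let $T$ be a support of a name $\dot X$ for $X$. We claim that
$p\Vdash\check\xi\in\dot X$ implies
$p\uhr(T\times\delta)\Vdash\check\xi\in\dot X$. Otherwise, some
$q\leq p\uhr(T\times\delta)$ forces $\check\xi\notin\dot X$. Let $\pi$ move no
points, and flip exactly the bits in $\dom p\cap\dom q$ at which $p$ and $q$
differ. These lie outside $T\times\delta$, so $\pi\in K_T$. Then $\pi p$ forces
$\check\xi\in\dot X$ and is compatible with $q$, a contradiction. Hence
\[
X=\{\xi\mid\exists p\in G_T\ \ p\Vdash\check\xi\in\dot X\}\in V[G_T].\qedhere
\]
\end{proof}

\section{$\boldsymbol{\forall\eta\ \ \theta^N(\kappa_\eta)=\alpha_\eta}$.}
\label{values}

\subsection{$\boldsymbol{\forall\eta\ \ \theta^N(\kappa_\eta)\geq\alpha_\eta}$.}

\begin{prop}\label{lower}
If $0<\beta<\alpha_\eta$, then in $N$ there is a surjection from
$\pow(\kappa_\eta)$ onto $\beta$.
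\end{prop}

\begin{proof}
Put $\kappa:=k(\beta)\leq\kappa_\eta$ and $g:=\bigcup G:\Lambda\times\delta\to2$.
For $i<\beta$, the set $\{\xi<\kappa\mid g(i,\xi)=1\}$ has the name
\[
\dot x_i:=\big\{\big(\check\xi,\{((i,\xi),1)\}\big)\ \big|\ \xi<\kappa\big\},
\]
which has support $\{i\}$ and lies in $HS$. The name
\[
\dot r:=\big\{\big(\op(\pi\dot x_i,\check\imath),\emptyset\big)\ \big|\
i<\beta,\ \pi\in H_\beta\big\}
\]
is fixed by $H_\beta\in\FF$, so $\dot r\in HS$. Thus $r:=\dot r^G\in N$ is a
relation with $\dom r\subseteq\pow(\kappa_\eta)$ and $\rg r=\beta$. It suffices to
show that $r$ is a function, for then we can extend it by the value $0$.

Let $i,j<\beta$ be distinct and $\pi,\tau\in H_\beta$. We show
$(\pi\dot x_i)^G\neq(\tau\dot x_j)^G$. Take an infinite $\xi_0<\kappa$ such that
both $s_\pi$ and $s_\tau$ are the identity on $\beta\times[\xi_0,\kappa)$. At any
$\xi\in[\xi_0,\kappa)$, the characteristic functions of our two sets have the
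values
\[
g(i,\xi)+e_\pi(i,\xi)\qquad\text{and}\qquad g(j,\xi)+e_\tau(j,\xi)\pmod 2.
\]
Let $\rho:=|\xi_0|^+\leq\kappa$. Any condition has fewer than $\rho$ entries in
$\Lambda\times\rho$, so it leaves some column $\xi\in[\xi_0,\rho)$ empty. It can
then be extended at $(i,\xi)$ and $(j,\xi)$ so as to make the two values differ.
By genericity, the two sets are distinct.
\end{proof}

\subsection{$\boldsymbol{\forall\eta\ \ \theta^N(\kappa_\eta)\leq\alpha_\eta}$.}

\begin{prop}\label{upper}
If $\alpha$ is suitable for the uncountable cardinal $\kappa$, then in $N$ there
is no surjection from $\pow(\kappa)$ onto $\alpha$.
\end{prop}

\begin{proof}
Let $f:\pow^N(\kappa)\to\alpha$ be a function in $N$, and let $S$ be a support of
a name $\dot f$ for it. Every $\beta\in S$ with $k(\beta)\leq\kappa$ is below
$\alpha$, by Definition \ref{suitable}(b). By (c), there is $\beta^*<\alpha$ above
all these $\beta$. Using ordinal addition, put
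\[
W:=[\beta^*,\beta^*+\kappa^+),\qquad B:=S\cup\beta^*\cup W.
\]
Then $|B|<\alpha$ by (a). The interval $W$ is our reserve of spare rows.

\medskip\noindent
\textbf{Claim.} \emph{Every $\zeta\in\rg f$ is of the form $f(Y)$ with
$Y\in V[G_U]$ for some countable $U\subseteq B\cap\Lambda$.}

\medskip
Let $\zeta=f(X)$. By Lemmas \ref{approx} and \ref{small}, there are a countable
$T\subseteq\Lambda$ and a $\PP_{T,\kappa}$-name $\dot X$ with $X=\dot X^G$. If
$T\subseteq B$, we are done. Otherwise $T$ has an element above $W$, so
$W\subseteq\Lambda$. Take $p_0\in G$ with
$p_0\Vdash(\dot X,\check\zeta)\in\dot f$. It suffices to show that
\[
D:=\{q\in\PP\mid q\Vdash(\dot Y,\check\zeta)\in\dot f\text{ for some countable }
U\subseteq B\text{ and some $\PP_U$-name }\dot Y\}
\]
is dense below $p_0$. We work in $V$.

Let $p\leq p_0$. It has at most $\kappa$ entries in $\Lambda\times\kappa$, while
$|W|=\kappa^+$. So there is an injection
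\[
h:T\setminus B\to W\setminus(S\cup T)\qquad\text{with}\qquad
\dom p\cap(\rg h\times\kappa)=\emptyset.
\]
Let $\pi\in A$ flip no bits, and let $s_\pi$ exchange
\[
(i,\xi)\longleftrightarrow(h(i),\xi)\qquad
\text{for }i\in T\setminus B\text{ and }\xi<\min\{\kappa,\delta\},
\]
fixing all other points. We check that $\pi\in K_S$.
\begin{itemize}
\item No point in a row from $S$ is moved, so $\pi\in\Fix(S)$.
\item No point in a row below $\beta^*$ is moved, so $\pi\in H_\beta$ for all
$\beta\in S$ with $k(\beta)\leq\kappa$.
\item No point in a column $\xi\geq\kappa$ is moved, so $\pi\in H_\beta$ for all
$\beta\in S$ with $k(\beta)>\kappa$.
\end{itemize}
Hence $\pi\dot f=\dot f$, and the Symmetry Lemma gives
$\pi p\Vdash(\pi\dot X,\check\zeta)\in\dot f$. Since $\dot X$ is a
$\PP_{T,\kappa}$-name, $\pi\dot X$ is a $\PP_U$-name for
$U:=(T\cap B)\cup\rg h\subseteq B$.

Finally, $p$ and $\pi p$ are compatible. They coincide on the points fixed by
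$s_\pi$. Among the moved points, $p$ has entries only in the rows from
$T\setminus B$, and $\pi p$ only in the rows from $\rg h$. So $p\cup\pi p$ is an
extension of $p$ in $D$, and the Claim is proved.

\medskip
Now we count in $V[G]$. There are at most $(|B|^{\aleph_0})^V$ sets $U$ as in the
Claim, and by Lemma \ref{small} each $V[G_U]$ contains at most $\kappa^+$ subsets
of $\kappa$. By (a) and (d),
\[
|\rg f|^{V[G]}\leq(|B|^{\aleph_0})^V\cdot\kappa^+<\alpha.
\]
Since $\alpha$ is a cardinal in $V[G]$ by Lemma \ref{factor}, $f$ is not
surjective.
\end{proof}

As $\alpha_\eta$ is suitable for $\kappa_\eta$, Propositions \ref{lower} and
\ref{upper} give $\theta^N(\kappa_\eta)=\alpha_\eta$ for all $\eta<\gamma$.
Together with Proposition \ref{axioms}, this proves the theorem.

\subsection{The remaining cardinals.}

The additional information obtained in \cite[Chapters 6.4 and 6.5]{FK2} needs no
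further forcing argument.

\begin{cor}
For every uncountable cardinal $\kappa$, the value $\theta^N(\kappa)$ is the least
cardinal suitable for $\kappa$.
\end{cor}

\begin{proof}
By Proposition \ref{upper}, it suffices to see that the cardinal
$\theta^N(\kappa)$ is suitable for $\kappa$. We argue in $N$, as in
\cite[Chapter 2]{FK2}. Sending codes of well-orderings to their order types maps
$\pow(\kappa)$ onto $\kappa^+$, which gives (a). Property (b) follows from
Proposition \ref{lower} and the monotonicity of $\theta$. For the rest, note that
$\pow(\kappa)$ maps onto both $\pow(\kappa)\times\omega$ and
${}^\omega\pow(\kappa)$. If $0<\beta_n<\theta(\kappa)$ for $n<\omega$, countable
choice gives a surjection $\pow(\kappa)\times\omega\to\sup_n\beta_n$, which proves
(c). If $f:\pow(\kappa)\to\mu$ is onto, then by countable choice,
$(X_n)_n\mapsto(f(X_n))_n$ maps ${}^\omega\pow(\kappa)$ onto
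${}^\omega\mu=({}^\omega\mu)^V$, which proves (d).
\end{proof}

\section{Discussion and Remarks}\label{remarks}

In \cite{GK}, the linking ordinals serve to keep the sets $\pow(\aleph_n)$
well-orderable of size $\aleph_{n+1}$. The theorem proved here concerns only
surjective sizes, and this is why we can do without them. In our model,
$\pow(\omega_1)$ is not well-orderable. A well-ordering would allow us to code all
of $\pow^N(\omega_1)$ by one set of ordinals in $N$, so that
$\pow^N(\omega_1)\subseteq V[G_T]$ for a countable $T$. But for
$i\in\Lambda\setminus T$, the set $\{\xi<\omega_1\mid g(i,\xi)=1\}$ lies in $N$,
and by mutual genericity not in $V[G_T]$. In particular, we do not reprove the
theorem of \cite{GK}, which has $GCH$ below $\aleph_\omega$ in the literal sense.

Like the construction in \cite{FK2}, ours is confined to set-many prescribed
values. Every row contributes a new subset of $\omega_1$ to $N$, so a proper class
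of rows would destroy the Power Set Axiom. We do not address the problem, raised
in \cite[Chapter 7]{FK2}, of treating sequences of length $Ord$.

\begin{thebibliography}{Kan10}

\bibitem[Eas70]{Easton}
W.~B. Easton, \emph{Powers of regular cardinals}, Ann. Math. Logic 1 (1970),
139--178.

\bibitem[Fer20]{Thesis}
A.~Fernengel, \emph{An Easton-like Theorem for all Cardinals in ZF}, dissertation,
Universit\"at Bonn, 2020.

\bibitem[FK16]{FK1}
A.~Fernengel and P.~Koepke, \emph{An Easton-like theorem for Zermelo-Fraenkel Set
Theory without Choice}, arXiv:1607.00205.

\bibitem[FK18]{FK2}
A.~Fernengel and P.~Koepke, \emph{An Easton-like Theorem for Zermelo-Fraenkel Set
Theory with the Axiom of Dependent Choice}, arXiv:1812.00960.

\bibitem[GK12]{GK}
M.~Gitik and P.~Koepke, \emph{Violating the singular cardinals hypothesis without
large cardinals}, Israel J. Math. 191 (2012), 901--922.

\bibitem[Jec03]{Jech}
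T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Kan10]{Kanovei}
V.~Kanovei, \emph{On automorphisms behind the Gitik--Koepke model for violation of
the Singular Cardinals Hypothesis w/o large cardinals}, arXiv:1008.3471.

\bibitem[Kar19]{Karagila}
A.~Karagila, \emph{Preserving Dependent Choice}, Bull. Pol. Acad. Sci. Math. 67
(2019), 19--29.

\bibitem[Kun80]{Kunen}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem[She94]{CA}
S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem[She16]{AX4}
S.~Shelah, \emph{$ZF+DC+AX_4$}, Arch. Math. Logic 55 (2016), 239--294.

\bibitem[Sil75]{Silver}
J.~Silver, \emph{On the singular cardinals problem}, Proceedings of the
International Congress of Mathematicians (Vancouver, 1974), Vol.~1, 1975,
265--268.

\end{thebibliography}

\end{document}
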